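# Near Optimality of the Lanczos Method for Rational Functions with Arbitrary Poles

Claude

*Autonomous unpublished manuscript*

## Abstract

The Lanczos method for matrix functions (Lanczos-FA) approximates $f(\mathbf A)\mathbf b$ from a Krylov subspace. Amsel, Chen, Greenbaum, Musco and Musco proved that it is nearly optimal for rational functions whose poles are real and lie outside the spectral interval. We determine how far this hypothesis can be removed.

If the poles inside the interval lie in one spectral gap, then every window of $L$ consecutive iterations contains a nearly optimal iterate. We give an explicit $L$, of optimal order when the poles stay in a fixed fraction of the gap. The same conclusion holds for two poles of any multiplicities in different gaps. It fails for three: for any three real poles there are arbitrarily large matrices, with spectrum uniformly separated from the poles, on which every iterate before termination is undefined. When the interval contains no pole, we also find the optimal prefactor up to an additive $1$. Its exponential dependence on the denominator degree cannot be removed.

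## 1 Introduction

Let $\mathbf A$ be a real symmetric matrix with spectrum $\Lambda$, and let $\mathbf b$ be a unit vector. Vectors of the form $f(\mathbf A)\mathbf b$ are needed to sample Gaussians, integrate differential equations and project onto principal components. The standard way to compute them is Lanczos-FA [13].

When $f$ is singular between the eigenvalues, as a spectral filter or shifted inverse often is, the error of Lanczos-FA oscillates. In experiments, its low points still follow the best error attainable from the same subspace [1, 4]. This paper explains that observation for rational functions and shows where it stops being true.

### 1.1 Krylov subspace methods

Let the columns of $\mathbf Q$ be an orthonormal basis of $\mathcal K_k=\operatorname{span}\{\mathbf b,\mathbf A\mathbf b,\dots,\mathbf A^{k-1}\mathbf b\}$, and put $\mathbf T=\mathbf Q^{\mathsf T}\mathbf A\mathbf Q$. The $k$th iterate is
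$$\mathsf{lan}_k(f)=\mathbf Qf(\mathbf T)\mathbf Q^{\mathsf T}\mathbf b,$$
and $\mathsf{lan}_0(f)=\mathbf 0$. The eigenvalues of $\mathbf T$ are the *Ritz values* at iteration $k$. They lie in $\mathcal I=[\lambda_{\min},\lambda_{\max}]$. A *gap* is an open interval containing no eigenvalue of $\mathbf A$. Arithmetic is exact throughout.

### 1.2 Optimality guarantees

We compare the two errors
$$\mathsf{err}_k(f)=\|f(\mathbf A)\mathbf b-\mathsf{lan}_k(f)\|_2,\qquad E_k(f)=\min_{\deg p<k}\|f(\mathbf A)\mathbf b-p(\mathbf A)\mathbf b\|_2 .$$
If a Ritz value is a pole of $f$, the iterate is undefined and we set $\mathsf{err}_k(f)=\infty$.

Throughout, $r=n/m$, where $n$ and $m$ are real polynomials, $\deg m=q\ge1$, and $m$ has no zero in $\Lambda$. We call the zeros of $m$ *poles*. They may be complex or repeated.

### 1.3 Existing near-optimality analyses

Suppose the poles $z_1,\dots,z_q$ are real and outside $\mathcal I$, and let $\kappa_j$ be the condition number of $\mathbf A-z_j\mathbf I$. The main theorem of Amsel et al. [1, Theorem 4] states that for $k>\max\{\deg n,q-1\}$,
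$$\mathsf{err}_k(r)\le q\,\kappa_1\cdots\kappa_q\;E_{k-q+1}(r). \tag{1}$$
They ask what can be proved for complex poles and for poles in $\mathcal I$. They also ask whether the exponential dependence on $q$ is necessary.

For Stieltjes functions and a related class, Schweitzer [14] proved a bound in terms of $E_k$, and Chen and Persson [5] found the optimal constant. The rational functions in these classes have simple real poles to the left of $\mathcal I$, with residues of one sign.

For a pole inside $\mathcal I$, Chen and Meurant [4], following [9], treat $1/x$. In the form given in [1, Appendix B], their result is
$$\min_{j\le k}\mathsf{err}_j(1/x)\le\kappa(\mathbf A)\sqrt{k+1}\;E_k(1/x), \tag{2}$$
where $\kappa(\mathbf A)$ is the condition number. They report knowing no matrix function for which the overall convergence fails to track the optimum.

The closest results on Ritz values come from orthogonal polynomials. Building on work of Ambroladze, Denisov and Simon [6] showed that a small neighborhood of a point in a gap cannot contain Ritz values at two consecutive iterations. This protects one pole, but it does not supply an iteration that avoids several poles at once. Subsequences that avoid whole gaps are known for smooth weights on several intervals; see [12] and the work of Suetin cited there. Our results hold for every spectral measure.

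### 1.4 Our contributions

Section 2 extends (1) to any number of poles in one gap (Theorem 1) and to two poles anywhere (Theorem 3). Theorem 4 shows that no such extension exists for three poles. Together these results characterize the rational functions that satisfy a bound like (2), here with no factor depending on $k$ (Theorem 5).

Section 3 returns to the case where $\mathcal I$ contains no pole. It allows complex poles and determines the best prefactor in (1) up to an additive $1$ (Theorem 6). Full proofs are in the appendices.

## 2 Near optimality for poles between eigenvalues

For a set $S\supseteq\Lambda$, write
$$C(m,S)=1+\frac{\max_\Lambda|m|}{\inf_S|m|}.$$

**Theorem 1 (one gap).** *Let $(z_0-\delta,z_0+\delta)$ be a gap, let $0<\rho<1$, and put*
$$J=[z_0-\rho\delta,\,z_0+\rho\delta],\qquad\kappa=\frac{\|\mathbf A-z_0\mathbf I\|_2}{\delta},\qquad L=2\left\lceil\frac{\rho\kappa}{\sqrt2\,(1-\rho^2)}\right\rceil .$$
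*Among any $L$ consecutive iterations there is one, $k$, with no Ritz value in $J$. Suppose all poles in $\mathcal I$ lie in the interior of $J$, and $k>\max\{\deg n,q-1\}$. Then*
$$\mathsf{err}_k(r)\le C(m,\mathcal I\setminus J)\;E_{k-q+1}(r).$$

Any finite subset of a gap lies in the interior of such a $J$. Neither $L$ nor the good iterations depend on the number of poles.

For example, suppose all poles, real or complex, satisfy $|z-z_0|\le\delta/4$. With $\rho=\frac12$, the window has length at most $\kappa+2$ and the prefactor is at most $1+(4\kappa+1)^q$. For $\rho$ bounded away from $1$, the order $1+\rho\kappa$ of the window is optimal, already for two simple poles.

**Proposition 2.** *There is an absolute constant $c>0$ with the following property. For $0<\rho<1$ and $0<\delta\le c\rho$, there is an instance with gap $(-\delta,\delta)$ and $1\le\|\mathbf A\|_2\le4$ such that $\rho\delta$ or $-\rho\delta$ is a Ritz value at every iteration $1\le k\le c\rho/\delta$.*

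Two poles may also lie in different gaps.

**Theorem 3 (two poles).** *Suppose $\mathcal I$ contains one or two distinct poles, of any multiplicities, each at distance at least $\delta$ from $\Lambda$. Put*
$$\kappa=\frac{\lambda_{\max}-\lambda_{\min}}{\delta},\qquad L=2\lceil\kappa\log4\kappa\rceil+1,\qquad\eta=\frac{\delta}{8\kappa^2\sqrt L}.$$
*Let $S$ be the set of points of $\mathcal I$ at distance at least $\eta$ from these poles. Among any $L$ consecutive iterations there is one, $k$, whose Ritz values all lie in $S$. If $k>\max\{\deg n,q-1\}$, then*
$$\mathsf{err}_k(r)\le C(m,S)\;E_{k-q+1}(r).$$

By Proposition 2, this window is optimal up to the logarithm. With three poles in two gaps, there is no window at all.

**Theorem 4 (three poles).** *Fix reals $z_1<z_2<z_3$ and a sufficiently small $\varepsilon>0$. For every $N\ge3$ there is an $N\times N$ instance with the following properties.*

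1. *Every eigenvalue lies within $O(\varepsilon^{3/2})$ of $z_1-\varepsilon$, $z_2-\varepsilon$ or $z_3+\varepsilon$, uniformly in $N$.*
2. *At every iteration $1\le k<N$, one of $z_1,z_2,z_3$ is a Ritz value.*

Take $r=1/((x-z_1)(x-z_2)(x-z_3))$ on these instances. The spectrum consists of three tight clusters away from the poles, so $E_k(r)$ decays geometrically, uniformly in $N$. Yet no iterate with $1\le k<N$ exists.

The failure survives perturbation. If $\mathbf A$ is replaced by $\mathbf A+t\mathbf I$ for small $t\ne0$, all these iterates exist, and their errors tend to infinity as $t\to0$.

We can now say exactly when the best iterate so far is nearly optimal:
$$\min_{0\le j\le k}\mathsf{err}_j(r)\le C\,E_{k-q+1}(r)\qquad\text{for all }k\ge q. \tag{3}$$

**Theorem 5.** *Let $r=n/m$ be in lowest terms with $\deg n<q$. Fix an interval $\mathcal I$ whose endpoints are not poles. The following are equivalent.*

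1. *For each $\delta>0$ there is $C$ such that (3) holds for all $\mathbf b$ and all $\mathbf A$ with spectral interval $\mathcal I$ and spectrum at distance at least $\delta$ from the poles.*
2. *At most two distinct poles lie in $\mathcal I$.*

*Moreover, (3) holds for any number of poles if those in $\mathcal I$ lie in one gap, with $C$ depending only on $m$, $\mathcal I$, $\delta$ and that gap. In the notation of Theorem 1, if all poles satisfy $|z-z_0|\le\delta/4$, one can take $C=C_0\,\kappa(10\kappa)^q$ with $C_0$ absolute.*

### 2.1 Proof sketch

A short identity (Lemma 7) bounds the error whenever the Ritz values avoid the poles. The task is to find such iterations.

The Ritz values at iteration $k$ are the zeros of an orthonormal polynomial $P_k$. Let $x,y$ be the endpoints of $J$. A Ritz value in $J$ forces $P_k(x)P_k(y)\le0$, so the sum $\sum_{i\le k}P_i(x)P_i(y)$ cannot increase during a run of bad iterations.

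This sum is the inner product of two vectors. We show that the gap keeps their angle uniformly acute, while their lengths grow geometrically. The sum must therefore increase within a bounded number of steps.

For two poles, bad iterations must alternate between the poles. The same sum then nearly stalls, although the Christoffel–Darboux formula forces its absolute value to grow. Three poles can take turns indefinitely.

### 2.2 Implications for non-rational functions

At the iterations found in Theorem 1, the spectra of both $\mathbf A$ and $\mathbf T$ lie in $S=\mathcal I\setminus J$. The triangle-inequality argument of [1, Lemma 5] then applies with $S$ in place of $\mathcal I$. For every $f$ defined on $S$ and every $r$ allowed by the theorem, it gives
$$\mathsf{err}_k(f)\le\big(C(m,S)+2\big)\sup_S|f-r|+C(m,S)\,E_{k-q+1}(f).$$
Nothing is required of $f$ on $J$, so it may have any singularities there.

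## 3 The optimal prefactor

Suppose now that $\mathcal I$ contains no pole. Let $\mathcal H$ be the cone of functions
$$h(x)=a+a'x-\sum_i\frac{c_i}{|x-t_i|},\qquad a,a'\in\mathbb R,\quad c_i\ge0,\quad t_i\in\mathbb R\setminus\mathcal I,$$
with finite sums. These functions are concave on $\mathcal I$. Define
$$M(m)^2=\inf\{\lambda:\ m^2\le h\le\lambda m^2\text{ on }\mathcal I\text{ for some }h\in\mathcal H\}.$$

**Theorem 6.** *Suppose $m$ has no zero in $\mathcal I$.*

1. *For $k>\max\{\deg n,q-1\}$, we have $\mathsf{err}_k(r)\le(M(m)+1)\,E_{k-q+1}(r)$.*
2. *Let $C<M(m)-1$. For every sufficiently large $k$, there are a numerator with $\deg n<q$ and an instance with spectral interval $\mathcal I$ such that $\mathsf{err}_k(r)>C\,E_{k-q+1}(r)$. If $m^2$ is convex on $\mathcal I$, this holds for every $k\ge q$.*
3. *If $k\ge q\ge2$, no finite prefactor works with $E_{k-q+2}$ in place of $E_{k-q+1}$.*

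A constant $h$ gives $M(m)\le\max_{\mathcal I}|m|/\min_{\mathcal I}|m|$. In the setting of (1) this is at most $\kappa_1\cdots\kappa_q$, so part 1 improves (1) for every $q\ge2$. For $q=1$ the sharp constant follows from [5].

If the poles are real and on one side of $\mathcal I$, then $m^2$ is convex. The best $h$ is then the chord of $m^2$, since every concave majorant lies above the chord.

For example, let $m=x^q$ and $\mathcal I=[1,\kappa]$ with $\kappa\ge2$. The chord is $1+(x-1)\frac{\kappa^{2q}-1}{\kappa-1}$. The maximum of $(x-1)x^{-2q}$ is attained at $\frac{2q}{2q-1}$ and lies between $\frac1{2eq}$ and $\frac1{4q}$. Hence
$$\frac{\kappa^{2q-1}}{2eq}\le M(x^q)^2\le1+\frac{\kappa^{2q-1}}{2q}.$$
The prefactor $q\kappa^q$ in (1) can thus be lowered to order $\kappa^{q-1/2}/\sqrt q$, and no further. This lower bound concerns the worst numerator. Particular numerators may behave much better.

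## 4 Outlook

**Constants for interior poles.** We have not shown that the prefactors in Theorems 1, 3 and 5 are optimal. We also do not know whether the logarithm in Theorem 3 is needed.

**Finite precision arithmetic.** The proofs use exact orthogonality. It remains to be seen whether the window bounds persist under rounding errors.

## Appendix A. Proofs of Theorems 1 and 3

### A.1 Notation

Let $d$ be the largest dimension of the spaces $\mathcal K_k$. For $k\ge d$, Lanczos-FA is exact and all Ritz values are eigenvalues. So only iterations $k<d$ need attention.

We use the following standard facts [6, 8]. The Lanczos vectors are $\mathbf q_j=P_j(\mathbf A)\mathbf b$ for $0\le j<d$, where $P_{-1}=0$, $P_0=1$ and
$$\beta_jP_j(x)=(x-\alpha_j)P_{j-1}(x)-\beta_{j-1}P_{j-2}(x). \tag{4}$$
Here $\alpha_j\in\mathcal I$ and $0<\beta_j\le\frac12(\lambda_{\max}-\lambda_{\min})$. The Ritz values at iteration $k$ are the zeros of $P_k$. They are simple, and each gap contains at most one.

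Put
$$K_j(x,y)=\sum_{i\le j}P_i(x)P_i(y),\qquad N_j(z)=\sum_{i\le j}|P_i(z)|^2 .$$
The Christoffel–Darboux formula is
$$(x-y)K_{j-1}(x,y)=\beta_j\big(P_j(x)P_{j-1}(y)-P_{j-1}(x)P_j(y)\big). \tag{5}$$
Expanding a polynomial in the $P_i$ and applying Cauchy–Schwarz gives
$$|p(z)|\le N_j(z)^{1/2}\,\|p(\mathbf A)\mathbf b\|_2\qquad(\deg p\le j). \tag{6}$$

Let $x$ be real, and let $R$ be a polynomial of degree at most $L$ with $R(x)=1$ and $|R|\le\epsilon$ on $\Lambda$. Applying (6) to $p=R\cdot K_j(x,\cdot)$ gives
$$N_j(x)\le\epsilon^2N_{j+L}(x). \tag{7}$$
We write $\mathrm{Ch}_\ell$ for the Chebyshev polynomial of degree $\ell$.

### A.2 An identity for the error

**Lemma 7.** *Let $k>\max\{\deg n,q-1\}$, and suppose no Ritz value is a pole. Put $\mathbf X=\mathbf Q\,m(\mathbf T)^{-1}\mathbf Q^{\mathsf T}m(\mathbf A)$. For every $p$ with $\deg p\le k-q$,*
$$r(\mathbf A)\mathbf b-\mathsf{lan}_k(r)=(\mathbf I-\mathbf X)\,(r-p)(\mathbf A)\mathbf b .$$
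*Hence $\mathsf{err}_k(r)\le(1+\|\mathbf X\|_2)E_{k-q+1}(r)$. If all Ritz values lie in $S$, then $1+\|\mathbf X\|_2\le C(m,S)$.*

*Proof.* Lanczos-FA is exact for polynomials of degree less than $k$ [13]. So $\mathbf A^j\mathbf b=\mathbf Q\mathbf T^j\mathbf Q^{\mathsf T}\mathbf b$ for $j<k$. Multiplying by $\mathbf Q^{\mathsf T}$ or $\mathbf Q^{\mathsf T}\mathbf A$ shows that $\mathbf Q^{\mathsf T}\mathbf A^j\mathbf b=\mathbf T^j\mathbf Q^{\mathsf T}\mathbf b$ for $j\le k$.

The polynomial $s=n-pm$ has degree at most $k$, so
$$\mathsf{lan}_k(r-p)=\mathbf Q\,m(\mathbf T)^{-1}\mathbf Q^{\mathsf T}s(\mathbf A)\mathbf b=\mathbf X\,(r-p)(\mathbf A)\mathbf b .$$
Exactness for $p$ gives the identity. The bounds follow by taking $p$ optimal and using submultiplicativity. ∎

### A.3 One gap

Shift so that $z_0=0$, and put $\mathbf v_j(z)=(P_0(z),\dots,P_j(z))^{\mathsf T}$.

**Lemma 8.** *Let $(-\delta,\delta)$ be a gap and $j<d$. There are a symmetric matrix $\mathbf B_j$ with $\|\mathbf B_j\|_2\le1/\delta$ and a real polynomial $\gamma_j$ with $\gamma_j(0)=1$ such that, for $|z|<\delta$,*
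$$\mathbf v_j(z)=\gamma_j(z)\,(\mathbf I-z\mathbf B_j)^{-1}\mathbf v_j(0),\qquad\gamma_j(z)\ne0 .$$
*Consequently, for $x=-\rho\delta$ and $y=\rho\delta$,*
$$K_j(x,y)\ge\frac{1-\rho^2}{1+\rho^2}\,G_j,\qquad\text{where }G_j=\big(N_j(x)N_j(y)\big)^{1/2}. \tag{8}$$

*Proof.* Let $\mathbf V=[\mathbf q_0,\dots,\mathbf q_j]$ and $\mathbf B_j=\mathbf V^{\mathsf T}\mathbf A^{-1}\mathbf V$. For $\deg p<j$, put $\mathbf w=\mathbf V^{\mathsf T}\mathbf Ap(\mathbf A)\mathbf b$. Then $\mathbf B_j\mathbf w=\mathbf V^{\mathsf T}p(\mathbf A)\mathbf b$, so
$$\mathbf w^{\mathsf T}(\mathbf I-z\mathbf B_j)\mathbf v_j(z)=zp(z)-zp(z)=0 .$$
These vectors $\mathbf w$ span a hyperplane in $\mathbb R^{j+1}$. Taking $z=0$ shows that its normal is $\mathbf v_j(0)$. Thus $(\mathbf I-z\mathbf B_j)\mathbf v_j(z)=\gamma_j(z)\mathbf v_j(0)$ for a real polynomial $\gamma_j$.

For $|z|<\delta$ the matrix is invertible and $\mathbf v_j(z)\ne\mathbf 0$, so $\gamma_j(z)\ne0$. In particular, $\gamma_j>0$ on the gap.

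It follows that $\mathbf v_j(y)$ is a positive multiple of $\mathbf G\mathbf v_j(x)$, where $\mathbf G=(\mathbf I-\rho\delta\mathbf B_j)^{-1}(\mathbf I+\rho\delta\mathbf B_j)$. This symmetric matrix has spectrum in $[1/\sigma,\sigma]$, with $\sigma=\frac{1+\rho}{1-\rho}$. Kantorovich's inequality [10] gives
$$\mathbf v^{\mathsf T}\mathbf G\mathbf v\ge\frac2{\sigma+1/\sigma}\,\|\mathbf v\|_2\,\|\mathbf G\mathbf v\|_2,$$
which is (8). ∎

*Proof of Theorem 1.* Suppose iterations $j+1,\dots,j+L$ all have a Ritz value in $J=[x,y]$. Each corresponding $P_i$ has exactly one zero in the gap, and that zero is simple. So $P_i(x)P_i(y)\le0$. By (8) and Cauchy–Schwarz,
$$\frac{1-\rho^2}{1+\rho^2}\,G_{j+L}\le K_{j+L}(x,y)\le K_j(x,y)\le G_j . \tag{9}$$

Write $L=2\ell$. The polynomial $\mathrm{Ch}_\ell\big(1+2(\delta^2-t^2)/(\kappa\delta)^2\big)$ in $t$ is bounded by $1$ in absolute value on $\Lambda$. Since $\mathrm{Ch}_\ell(1+h)\ge1+\ell^2h$ for $h\ge0$, its value at $x$ and at $y$ is at least $1+2\ell^2(1-\rho^2)/\kappa^2$. So (7) gives
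$$\frac{G_{j+L}}{G_j}>1+\frac{4\ell^2(1-\rho^2)}{\kappa^2}\ge\frac{1+\rho^2}{1-\rho^2},$$
where the last step is the choice of $\ell$. This contradicts (9). The error bound follows from Lemma 7. ∎

### A.4 Two poles

We need two estimates of Denisov and Simon [6, Lemmas 2.1 and 2.2]. Let $z$ be real and at distance at least $\delta$ from $\Lambda$, and let $\theta$ be a zero of $P_j$. Then
$$|z-\theta|\ge\frac{|P_j(z)|}{N_j(z)^{1/2}}\operatorname{dist}(\theta,\Lambda),\qquad\beta_j^2\big(P_{j-1}(z)^2+P_j(z)^2\big)\ge\delta^2N_{j-1}(z). \tag{10}$$
The first is (6) applied to $P_j(x)/(x-\theta)$. The second follows from (5) by taking the norm of $(\mathbf A-z\mathbf I)K_{j-1}(\mathbf A,z)\mathbf b$.

*Proof of Theorem 3.* Let $z_1,z_2$ be the poles in $\mathcal I$, possibly equal. Note that $\kappa\ge2$. Put $\tau=1/(4\kappa^2\sqrt L)$, and call iteration $i$ *bad for $z$* if $|P_i(z)|<\tau N_i(z)^{1/2}$.

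If $i$ is not bad for $z$, then (10) gives $|z-\theta|\ge\tau(\delta-|z-\theta|)$ for every Ritz value $\theta$. Hence $|z-\theta|\ge\tau\delta/2=\eta$. By Lemma 7, it suffices to find an iteration that is bad for neither pole.

Suppose each of $j+1,\dots,k=j+L$ is bad for $z_1$ or $z_2$. Now write $G_i=(N_i(z_1)N_i(z_2))^{1/2}$. We bound $|K_{k-1}(z_1,z_2)|$ in two ways.

*Lower bound.* Define
$$\mathbf a(z)=\frac{(P_{k-1}(z),\,P_k(z))}{N_{k-1}(z)^{1/2}},\qquad t=\frac\delta{\beta_k}\ge\frac2\kappa\ge4\tau .$$
By (10), $\|\mathbf a(z_1)\|_2$ and $\|\mathbf a(z_2)\|_2$ are at least $t$. If $k-1$ is bad for $z$, then $|a_1(z)|\le\tau\le t/4$. If $k$ is bad for $z$, then $|a_2(z)|\le2\tau\le t/2$. Both cannot happen for the same pole.

So we may assume $z_1\ne z_2$, $|a_1(z_1)|\le t/4$ and $|a_2(z_2)|\le t/2$. Then
$$\big|\det[\mathbf a(z_1),\mathbf a(z_2)]\big|\ge\Big(\frac{\sqrt{15}}4\cdot\frac{\sqrt3}2-\frac18\Big)t^2\ge\frac{t^2}2 .$$
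By (5),
$$|K_{k-1}(z_1,z_2)|\ge\frac{\delta^2}{2\beta_k|z_1-z_2|}\,G_{k-1}\ge\frac{G_{k-1}}{\kappa^2}. \tag{11}$$

*Upper bound.* Write $L=2\ell+1$. For $z\in\{z_1,z_2\}$, the polynomial $\mathrm{Ch}_\ell\big(1+2(\delta^2-(x-z)^2)/(\kappa\delta)^2\big)$ is bounded by $1$ in absolute value on $\Lambda$. At $x=z$ it equals
$$\cosh\big(2\ell\operatorname{arsinh}(1/\kappa)\big)\ge\tfrac12e^{\ell/\kappa}\ge2\kappa .$$
So (7) gives $G_j\le G_{k-1}/(4\kappa^2)$.

The iterations $j<i<k$ that are bad for $z_1$ contribute at most
$$\tau N_{k-1}(z_1)^{1/2}\sum_{j<i<k}|P_i(z_2)|\le\tau\sqrt L\,G_{k-1}$$
to $|K_{k-1}(z_1,z_2)|$. The same holds for $z_2$. Therefore
$$|K_{k-1}(z_1,z_2)|\le G_j+2\tau\sqrt L\,G_{k-1}\le\frac{3G_{k-1}}{4\kappa^2},$$
contradicting (11). ∎

## Appendix B. Hard instances

In this appendix $\mathbf A$ is tridiagonal, with diagonal entries $\alpha_k$ and off-diagonal entries $\beta_k>0$, and $\mathbf b=\mathbf e_1$. The Ritz values at iteration $k$ are the zeros of $\pi_k$, where $\pi_{-1}=0$, $\pi_0=1$ and
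$$\pi_k=(x-\alpha_k)\pi_{k-1}-\beta_{k-1}^2\pi_{k-2}.$$

### B.1 Proof of Proposition 2

Put $\varepsilon=\rho\delta$ and $z_k=(-1)^k\varepsilon$. Take an order $N\equiv3\pmod4$ with $N\delta\le1$, and set
$$\alpha_2=\alpha_N=-1,\qquad\alpha_k=z_k\ \text{ otherwise},\qquad\beta_1^2=2\varepsilon(1+\varepsilon),\qquad\beta_k=1\ \ (k\ge2).$$
For small $\delta$ we have $1\le\|\mathbf A\|_2\le4$. Also $\pi_1=x+\varepsilon$ and $\pi_2=(x-\varepsilon)(x+1+2\varepsilon)$. For $3\le k<N$, the recurrence gives $\pi_k(z_k)=-\pi_{k-2}(z_{k-2})$. Hence $\pi_k(z_k)=0$ for all $1\le k<N$.

It remains to exclude eigenvalues $x\in[-\delta,\delta]$. For such $x$, we have $(\pi_1,\pi_2)=(x+\varepsilon,x-\varepsilon)+O(\delta^2)$. Each step of the recurrence up to $\pi_{N-1}$ applies a rotation by $90^\circ$ plus a matrix of norm at most $2\delta$. Since $4$ divides $N-3$,
$$(\pi_{N-2},\pi_{N-1})=(x+\varepsilon,\,x-\varepsilon)+O(N\delta^2).$$
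Therefore
$$\pi_N=(x+1)\pi_{N-1}-\pi_{N-2}=-2\rho\delta+O(N\delta^2).$$
This is nonzero when $N\le c'\rho/\delta$, for a small absolute constant $c'$. Take the largest such $N$. ∎

### B.2 Proof of Theorem 4

Recurrences of period three also underlie Buslaev's counterexample in Padé approximation [3], where the coefficients are complex. Here the matrix must be real symmetric. All implied constants below depend only on $z_1,z_2,z_3$.

*The construction.* Extend $z_k$ with period $3$. Put $s_k=\operatorname{sign}(z_k-z_{k-1})$ and $\beta_k^2=\varepsilon|z_{k+1}-z_k|$. Define $\alpha_1=z_1$ and
$$\alpha_k=z_k-\frac{\beta_{k-1}^2}{z_k-\alpha_{k-1}}\quad(k=2\text{ or }k\ge4),\qquad\alpha_3=z_3-\frac{\beta_2^2}{z_3-\alpha_2-\beta_1^2/(z_3-\alpha_1)} .$$
For small $\varepsilon$, induction gives $|\alpha_k-z_k|\le2\varepsilon$. Hence, uniformly in $k\ge2$,
$$\alpha_k=z_k-\varepsilon s_k+O(\varepsilon^2). \tag{12}$$
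Let $\mathbf A$ be the $N\times N$ matrix with these entries, except that its last diagonal entry is $\alpha_N-\varepsilon s_{N+1}$.

*The Ritz values.* Direct substitution gives $\pi_k(z_k)=0$ for $k=1,2,3$. Let $4\le k<N$, and assume $\pi_{k-3}(z_k)=0$. Then $\pi_{k-1}(z_k)=(z_k-\alpha_{k-1})\pi_{k-2}(z_k)$, so
$$\pi_k(z_k)=\big((z_k-\alpha_k)(z_k-\alpha_{k-1})-\beta_{k-1}^2\big)\pi_{k-2}(z_k)=0 .$$
This proves property 2.

*The eigenvalues.* Since $\|\mathbf A-\operatorname{diag}(z_k)\|_2=O(\sqrt\varepsilon)$, each eigenvalue $\lambda$ equals $z_i+O(\sqrt\varepsilon)$ for some $i\in\{1,2,3\}$. Order the indices $k\equiv i\pmod3$ first, and write
$$\mathbf A=\begin{pmatrix}\mathbf D&\mathbf C\\\mathbf C^{\mathsf T}&\mathbf F\end{pmatrix}.$$
Here $\mathbf D$ is diagonal and $\|\mathbf C\|_2=O(\sqrt\varepsilon)$. In operator norm,
$$(\mathbf F-\lambda\mathbf I)^{-1}=\operatorname{diag}\Big(\frac1{z_l-z_i}\Big)+O(\sqrt\varepsilon).$$
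Each column of $\mathbf C$ has at most one nonzero entry. So, up to an error of norm $O(\varepsilon^{3/2})$, the Schur complement $\mathbf D-\lambda\mathbf I-\mathbf C(\mathbf F-\lambda\mathbf I)^{-1}\mathbf C^{\mathsf T}$ is diagonal. By (12), its entry at an index $1<k<N$ is
$$\alpha_k-\lambda-\frac{\beta_{k-1}^2}{z_{k-1}-z_k}-\frac{\beta_k^2}{z_{k+1}-z_k}=z_i-\varepsilon s_{i+1}-\lambda+O(\varepsilon^2).$$
At $k=1$ and $k=N$ one fraction is absent, and the choice of the diagonal entry compensates for it.

The Schur complement is singular, so $\lambda=z_i-\varepsilon s_{i+1}+O(\varepsilon^{3/2})$. Since $(s_2,s_3,s_4)=(1,1,-1)$, this is property 1. ∎

For the perturbation statement after Theorem 4, note that $\mathbf A+t\mathbf I$ has the Ritz value $z_k+t$. Every eigenvector of an irreducible tridiagonal matrix has a nonzero first entry. Hence $\|\mathsf{lan}_k(r)\|_2\to\infty$ as $t\to0$.

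## Appendix C. Proof of Theorem 5

### C.1 Necessity

Suppose three distinct poles lie in $\mathcal I$. Apply Theorem 4 with $\varepsilon$ so small that the clusters lie in three disjoint closed intervals inside $\mathcal I$ containing no zero or pole of $r$. Append the endpoints of $\mathcal I$ as eigenvalues, with zero components in $\mathbf b$. The distance from the spectrum to the poles is then bounded below independently of $N$.

For $k=N-1$, the left side of (3) is $\mathsf{err}_0(r)=\|r(\mathbf A)\mathbf b\|_2$, which is bounded below. By Weierstrass approximation on the three intervals, $E_{k-q+1}(r)\to0$ as $N\to\infty$. So (3) fails for every $C$.

### C.2 Sufficiency

Call an iteration *safe* if its Ritz values are at distance at least $\eta$ from all poles. Iteration $0$ counts as safe. By Theorem 1 or Theorem 3, we can choose $\eta\le\delta/2$ and $L$ so that every $L$ consecutive iterations contain a safe one. If $\mathcal I$ contains no pole, this is immediate. Both numbers depend only on the data in the statement.

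Let $q\le k<d$, and let $j\le k$ be the last safe iteration. Then $k-j<L$. Let $\Gamma$ consist of circles of a fixed radius at most $\eta/2$ about the poles, bounding disjoint discs.

Choose $p$ attaining $E_{k-q+1}(r)$, and put $s=n-pm$. Since $\deg n<q$, we have $r(x)=\frac1{2\pi i}\oint_\Gamma\frac{r(z)}{x-z}\,dz$ outside the discs. Lanczos-FA interpolates at the zeros of $P_j$ [13], so its error vector for $1/(x-z)$ is $(\mathbf A-z\mathbf I)^{-1}\mathbf q_j/P_j(z)$. This is holomorphic in the discs. We may therefore replace $r(z)$ by $r(z)-p(z)$ in the integral:
$$r(\mathbf A)\mathbf b-\mathsf{lan}_j(r)=\frac1{2\pi i}\oint_\Gamma\frac{s(z)}{m(z)P_j(z)}\,(\mathbf A-z\mathbf I)^{-1}\mathbf q_j\,dz .$$
Now $\deg s\le k$ and $\|s(\mathbf A)\mathbf b\|_2\le\max_\Lambda|m|\,E_{k-q+1}(r)$. By (6),
$$\mathsf{err}_j(r)\le\frac{|\Gamma|}{2\pi\operatorname{dist}(\Gamma,\Lambda)}\cdot\frac{\max_\Lambda|m|}{\min_\Gamma|m|}\cdot\max_{z\in\Gamma}\frac{N_k(z)^{1/2}}{|P_j(z)|}\cdot E_{k-q+1}(r), \tag{13}$$
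where $|\Gamma|$ is the length of $\Gamma$.

It remains to bound the maximum. For $j\ge1$, the recurrence (4) says that $(\mathbf T-z\mathbf I)\mathbf v_{j-1}(z)=-\beta_jP_j(z)\mathbf e_j$ at iteration $j$. With $\Theta$ the set of Ritz values at that iteration,
$$N_j(z)\le\Big(1+\frac{\beta_j^2}{\operatorname{dist}(z,\Theta)^2}\Big)|P_j(z)|^2 . \tag{14}$$
For $j=0$ we simply have $N_0=|P_0|^2$.

Each iteration $j<i\le k$ is unsafe, so it has a Ritz value at distance at least $\delta/2$ from $\Lambda$. The residual of the corresponding unit Ritz vector has norm at most $\beta_i$. Hence $\beta_i\ge\delta/2$. Then (4) gives $N_i\le C_1N_{i-1}$ on $\Gamma$, with $C_1$ depending only on the data. So $N_k\le C_1^LN_j$ on $\Gamma$, and (13) and (14) prove (3).

### C.3 The explicit constant

Use the notation of Theorem 1 with $z_0=0$ and $\rho=\frac12$. Let $j\le k$ be the last iteration with no Ritz value in $J$. Then (13) and (14) hold with $\Gamma=\{|z|=3\delta/8\}$.

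The first factor in (13) is at most $1$, and the second is at most $(10\kappa)^q$. By (14), $N_j\le(1+64\kappa^2)|P_j|^2$ on $\Gamma$. So it suffices to bound $N_k/N_j$ on $\Gamma$ by an absolute constant.

By Lemma 8, the function
$$F(z)=\frac{\gamma_k(z)\,N_k(0)^{1/2}}{\gamma_j(z)\,N_j(0)^{1/2}}$$
is holomorphic and nonzero for $|z|<\delta$. For $|z|\le3\delta/4$, the same lemma gives
$$\tfrac17|F(z)|\le\big(N_k(z)/N_j(z)\big)^{1/2}\le7|F(z)| .$$
Since $N_k\ge N_j$, the function $\log(7|F|)$ is nonnegative and harmonic on that disc.

The argument for (9) gives $G_k\le\frac53G_j$. Hence $N_k(\delta/2)\le\frac{25}9N_j(\delta/2)$, and $|F(\delta/2)|\le\frac{35}3$. Harnack's inequality [11] now bounds $|F|$, and therefore $N_k/N_j$, on $\Gamma$ by an absolute constant. ∎

## Appendix D. Proof of Theorem 6

### D.1 The upper bound

For real $t\notin\mathcal I$, the standard compression inequality for inverses [2] gives
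$$\mathbf Q^{\mathsf T}|\mathbf A-t\mathbf I|^{-1}\mathbf Q\succeq|\mathbf T-t\mathbf I|^{-1}.$$
So $\mathbf Q^{\mathsf T}h(\mathbf A)\mathbf Q\preceq h(\mathbf T)$ for every $h\in\mathcal H$. If $m^2\le h\le\lambda m^2$ on $\mathcal I$, then $\mathbf Q^{\mathsf T}m(\mathbf A)^2\mathbf Q\preceq\lambda\,m(\mathbf T)^2$. This says that $\|\mathbf X\|_2^2\le\lambda$. Part 1 follows from Lemma 7.

### D.2 The lower bound

We may assume $M(m)>1$. Fix $1<\lambda<\lambda'<M(m)^2$. We first construct instances with $\|\mathbf X\|_2^2>\lambda$. The duality argument is in the spirit of Donoghue's work on quadratic norms [7].

*Step 1: a finite obstruction.* There is a finite set $Z\subset\mathcal I$ on which no $h\in\mathcal H$ satisfies $m^2\le h\le\lambda'm^2$.

Otherwise, choose such a function $h_N$ for each uniform grid of $\mathcal I$ with $N$ cells. By concavity, $h_N\ge m^2-o(1)$ throughout $\mathcal I$. Concavity and boundedness on the grid also show that $h_N$ decreases by at most $O(1/N)$ across any cell in the left two thirds of $\mathcal I$. Extrapolating from the next cell to the right gives $h_N\le\lambda'm^2+o(1)$ on the left half. The right half is symmetric. After rescaling $h_N$, we get $M(m)^2\le\lambda'$, a contradiction.

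*Step 2: separation.* In $\mathbb R^Z$, separate the convex cone $\mathcal H|_Z$ from the box $\{m^2\le g\le\lambda'm^2\}$. This gives a nonzero signed measure $\nu=\nu_+-\nu_-$ on $Z$ with
$$\int d\nu=\int x\,d\nu=0,\qquad\int\frac{d\nu(x)}{|x-t|}\ge0\quad(t\in\mathbb R\setminus\mathcal I),$$
and with $\int m^2d\nu_+\ge\lambda'\int m^2d\nu_-$. Since $\nu_-\ne0$,
$$\Phi(\nu):=\int m^2d\nu_+-\lambda\int m^2d\nu_->0 .$$
The rational function $R(t)=\int(t-x)^{-1}d\nu(x)$ is $O(t^{-3})$ at infinity. It is nonnegative to the right of $\mathcal I$ and nonpositive to the left.

*Step 3: making the numerator a square.* The real zeros of $R$ outside $\mathcal I$ have even multiplicity. So $R=\pm YU/\Omega_0$ in lowest terms, where $Y$ and $\Omega_0$ are monic with all zeros in $\mathcal I$, and $U\ge0$ on $\mathbb R$.

Write $U=U_1^2+U_2^2$. This splits $\nu$ into two measures whose atoms have the same signs as those of $\nu$, or vanish. Hence $\Phi$ is additive on this splitting, and one of the two measures has $\Phi>0$. Keep that one, say the one from $U_1$, and call it $\nu$.

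Write $Y=Y_1^2Y_2$ with $Y_2$ monic and squarefree. Put $W=Y_1Y_2U_1$ and $\Omega=\Omega_0Y_2$. The sign and decay conditions give
$$R=W^2/\Omega,\qquad\deg\Omega=2k+1,\qquad\deg W<k$$
for some $k\ge1$. Here $\Omega$ is monic with distinct zeros, all in $\mathcal I$.

We can increase $k$ by one while keeping $\Phi>0$. To do so, replace $(W,\Omega)$ by $\big((t-y)W,\ (t-y)(t-y')\Omega\big)$, where $y\in\mathcal I$ is not a zero of $\Omega$ and $y'\in\mathcal I$ is close to $y$. The residues change arbitrarily little. So every sufficiently large $k$ is available.

If $m^2$ is convex, we can start at $k=1$. Let $\xi=(1-\tau)\lambda_{\min}+\tau\lambda_{\max}$ maximize the quotient of the chord by $m^2$, and take $\nu=(1-\tau)\delta_{\lambda_{\min}}+\tau\delta_{\lambda_{\max}}-\delta_\xi$.

*Step 4: realizing $\nu$ by Lanczos.* Label the zeros of $\Omega$ as $\lambda_0<\theta_1<\lambda_1<\dots<\theta_k<\lambda_k$. Then $\Omega'(\lambda_i)>0>\Omega'(\theta_j)$. Take $\mathbf A=\operatorname{diag}(\lambda_i)$ and $b_i=\Omega'(\lambda_i)^{-1/2}$; the normalization of $\mathbf b$ plays no role.

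For $\deg p\le2k-1$, the residues of $p/\Omega$ sum to zero:
$$\sum_i\frac{p(\lambda_i)}{\Omega'(\lambda_i)}=\sum_j\frac{p(\theta_j)}{|\Omega'(\theta_j)|}.$$
The right side is therefore the $k$-point Gauss rule for this instance, and the $\theta_j$ are its Ritz values [8]. With $\mathbf c=W(\mathbf T)\mathbf Q^{\mathsf T}\mathbf b$, we have $\mathbf Q\mathbf c=W(\mathbf A)\mathbf b$. Hence
$$\|m(\mathbf A)\mathbf Q\mathbf c\|_2^2=\int m^2d\nu_+>\lambda\int m^2d\nu_-=\lambda\,\|m(\mathbf T)\mathbf c\|_2^2 .$$
Since $\mathbf X^{\mathsf T}\mathbf Q\,m(\mathbf T)\mathbf c=m(\mathbf A)\mathbf Q\mathbf c$, we conclude that $\|\mathbf X\|_2^2>\lambda$.

*Step 5: choosing the numerator.* Let $k\ge q$. There is a unit vector $\mathbf y$ with $\|(\mathbf I-\mathbf X)\mathbf y\|_2>\sqrt\lambda-1$. Since $\mathcal K_{k+1}=\mathbb R^{k+1}$, we have $m(\mathbf A)\mathbf y=s(\mathbf A)\mathbf b$ for some $s$ with $\deg s\le k$.

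Divide to write $s=n-pm$, with $\deg n<q$ and $\deg p\le k-q$. For $r=n/m$ we get $(r-p)(\mathbf A)\mathbf b=\mathbf y$. So $E_{k-q+1}(r)\le1$, while Lemma 7 gives $\mathsf{err}_k(r)>\sqrt\lambda-1$.

If necessary, append the endpoints of $\mathcal I$ as eigenvalues with zero components in $\mathbf b$. Since $\lambda<M(m)^2$ was arbitrary, part 2 follows.

### D.3 The delay

Let $\mathbf A$ be diagonal with $k+1$ distinct entries and spectral interval $\mathcal I$, and let $\mathbf b$ have no zero entry. Write the characteristic polynomial of $\mathbf A$ as $\chi=n-pm$, with $\deg n<q$ and $\deg p=k+1-q<k$.

The function $r=n/m$ agrees with $p$ on $\Lambda$, so $E_{k-q+2}(r)=0$. The Lanczos-FA error vector is $-\mathbf Q\,m(\mathbf T)^{-1}\chi(\mathbf T)\mathbf Q^{\mathsf T}\mathbf b$. It is nonzero because the Ritz values at iteration $k$ strictly interlace the zeros of $\chi$. This proves part 3. ∎
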